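# Yukawa ranks in the flavor landscape of 10D SYM theory with magnetized extra dimensions

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine which three-generation models of ten-dimensional super Yang-Mills theory on a magnetized torus have full-rank Yukawa matrices. For arbitrary nondegenerate Abelian fluxes on $T^4$ or $T^6$, the generic rank is the smaller of three and the least volume of a complex subtorus, measured by two positive forms built from the fluxes. No bound on the fluxes or on the number of Higgs fields is assumed. When the generations come from $T^4$, the formula reduces to a list of seven exceptional cases, and every other model has rank three. It follows that twelve of the sixteen one-pair Higgs models found in an earlier scan have one or two massless generations. We also construct supersymmetric full-rank models with any number of Higgs pairs, and one with five-block fluxes.

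## 1 Introduction

The standard model does not explain why there are three generations or why their masses are hierarchical. Super Yang-Mills (SYM) theory on a magnetized torus offers a calculable setting for both questions [1, 2]. The fluxes fix the number of chiral zero-modes, and overlaps of their wavefunctions give the Yukawa couplings. A semi-realistic supersymmetric model based on the ten-dimensional (10D) $U(8)$ theory was built in Ref. [3].

The first test of such a model is the rank of its Yukawa matrices. For factorizable configurations it is well known that the rank can be one or two when left- and right-handed generations come from different tori [4]. Nonfactorizable fluxes offer many more possibilities.

Abe, Kobayashi, Ohki, Sumita and Tatsuta [5] searched for supersymmetric three-generation models with full-rank Yukawa matrices, scanning flux parameters between $-10$ and $10$. They found Pati-Salam models of two types, including sixteen with one Higgs pair. Only particular Higgs numbers appeared in type 1, and no model with four or five blocks was found. For the one-pair models they stated that the Yukawa matrices can have full rank, but gave no determinant.

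Yukawa couplings for general fluxes and lattices have been computed in Refs. [6, 7], most recently for all chiralities on $T^4$ and $T^6$ in Ref. [8]. Flavor symmetries and generation structures were classified in Refs. [9, 10]. In mathematics, the same couplings were studied as cup products by Grieve [11]. To our knowledge, these works contain no criterion for the rank.

In this paper we prove an exact formula for the rank, Eq. (6). It holds for fluxes of any size, any number of Higgs fields and any complex structure compatible with the fluxes, including fluxes that cross all three tori. It therefore replaces the scan for full-rank Pati-Salam models by a necessary and sufficient condition.

The proof treats the Yukawa matrix as a function of the Wilson lines. This use of Mukai's Fourier transform [12] follows work on multiplication maps by Kempf, Pareschi and Popa (see Ref. [13]). We also use the standard description of subtori by endomorphisms [14]. The new step is that a drop in rank produces an integral endomorphism with eigenvalues in $[0,2]$, and this forces a small subtorus to exist.

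Sec. 2 fixes the setup, and Sec. 3 states and proves the rank formula. In Sec. 4 we apply it to the flux Ansatz of Ref. [5]. Sec. 5 contains conclusions and discussions. Appendix A checks two examples by an independent method, and Appendix B treats one-pair Higgs models on three identical tori.

## 2 The 10D SYM theory on magnetized tori

We consider $U(8)$ SYM theory on a flat complex torus with constant Abelian fluxes and Wilson lines. The three chiral superfields of the ${\cal N}=1$ description [3] form a $(0,1)$-form $\phi$, with cubic superpotential proportional to
$$
\int dz_1\wedge dz_2\wedge dz_3\wedge{\rm Tr}\,(\phi\wedge\phi\wedge\phi).
$$
Each bifundamental sector feels a line bundle ${\cal L}$. The F-term condition says that its flux is given by a Hermitian form $M$. The D-term condition says that $M$ is traceless with respect to the Kähler metric.

The zero-modes span $H^1({\cal L})$, and their Yukawa couplings are cup products. Normalizing the kinetic terms does not change any rank. Our fluxes have the opposite overall sign to those of Ref. [5], which amounts to complex conjugation of the wavefunctions.

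Let $X=V/\Gamma$ be a torus of complex dimension $g$, and let $S$ be a complex subtorus. We write $\chi_S(M)$ for the Pfaffian of ${\rm Im}\,M$ on the lattice of $S$, oriented to be positive for $M>0$. For a two-torus $S$ this is the flux through $S$. We use two standard facts [14].

**(i)** If $M$ is nondegenerate with $i$ negative eigenvalues, ${\cal L}$ has cohomology only in degree $i$, of dimension $|\chi_X(M)|$. A line bundle with a nonzero section has $M\ge0$.

**(ii)** For nondegenerate $M$, the translations preserving ${\cal L}$ form a group $K({\cal L})$ of order $\chi_X(M)^2$. It acts projectively on ${\cal L}$ with the nondegenerate commutator $\exp(2\pi i\,{\rm Im}\,M)$. The bundle descends to the quotient by any subgroup on which this commutator is trivial.

### 2.1 Three-generation fluxes

We label the left-handed, right-handed and Higgs sectors by $a=L,R,H$. Let $i_a$ be the number of negative eigenvalues of $M_a$, and put $q_a=\chi_X(M_a)$. The configurations of interest satisfy
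$$
{\cal L}_L\otimes{\cal L}_R\otimes{\cal L}_H={\cal O},\qquad i_L+i_R+i_H=g,\qquad |q_L|=|q_R|=3,\qquad |q_H|=n\ge1. \tag{1}
$$
They arise in two ways.

For $g=3$, $X$ is the whole internal space and all $i_a=1$. There are three chiral generations and $n$ Higgs modes.

For $g=2$, the internal space is $X\times T^2$, with fluxes $m_a$ on the last factor. One sector is positive definite on $X$ and has $m_a<0$. The other two are indefinite and have $m_a\ge0$. Up to $L\leftrightarrow R$, this gives the two types of Ref. [5]:

| | positive sector | $(q_L,q_R,q_H)$ | $(m_L,m_R,m_H)$ |
|---|---|---|---|
| type 1 | $H$ | $(-3,-3,n)$ | $(1,1,-2),\ (1,0,-1),\ (0,1,-1)$ |
| type 2 | $R$ | $(-3,3,-n)$ | $(0,-1,1),\ (1,-1,0)$ |

The number of Higgs pairs is $n$, or $2n$ if $m_H=-2$. A sector with $m_a=0$ also has zero-modes in the conjugate representation. These do not enter the Yukawa matrix, and we do not count them.

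On the last torus the coupling multiplies two nonzero holomorphic sections and pairs the product by Serre duality. It is thus a nonzero linear form on the Higgs modes of that torus. The rank is therefore determined on $X$ alone.

### 2.2 Positivity and supersymmetry

Consider the form $M_L\oplus M_R$ on $V\oplus V$. It restricts to $-M_H$ on the diagonal. On the orthogonal complement $\{(M_L^{-1}u,-M_R^{-1}u)\}$ it restricts to $M_L^{-1}+M_R^{-1}$. The signature of the latter is therefore $\sum_a(g-2i_a)=g$, so
$$
G\equiv M_L^{-1}+M_R^{-1}>0. \tag{2}
$$
We obtain two positive rational forms on $X$,
$$
G_L=M_LGM_L=M_L+M_LM_R^{-1}M_L,\qquad G_R=M_RGM_R=M_R+M_RM_L^{-1}M_R. \tag{3}
$$
In particular, $X$ is an abelian variety.

For $g=3$ the D-term conditions can always be solved. By Eq. (2), the three forms can be diagonalized together, with entries $\mu_{aj}$. For each $j$ the three entries have zero sum and negative product, so exactly one is negative. After reordering, $(\mu_{aj})$ has positive off-diagonal entries and zero column sums. The Perron-Frobenius theorem gives $w_j>0$ with $\sum_j\mu_{aj}w_j=0$, and ${\rm diag}(w_j)$ is the required inverse metric.

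For a product metric on $(T^2)^3$ with areas ${\cal A}^{(j)}$, the D-term condition is
$$
\sum_j M_a^{(j)}/{\cal A}^{(j)}=0, \tag{4}
$$
where $M_a^{(j)}$ is the flux through the $j$-th torus. We check it explicitly for the models constructed in Sec. 4.

## 3 Magnetic fluxes and Yukawa ranks

Wilson lines $\zeta$ are points of the dual torus $\hat X=\hat V/\Lambda$, with flat bundles $P_\zeta$. The Wilson line of the Higgs sector can be removed by a translation of $X$. A Higgs direction $v\in W\equiv H^{i_H}({\cal L}_H)$ then gives the $3\times3$ Yukawa matrix
$$
Y_v(\zeta):\ H^{i_L}({\cal L}_L\otimes P_\zeta)\times H^{i_R}({\cal L}_R\otimes P_\zeta^{-1})\to\mathbb C. \tag{5}
$$
Let $\rho$ be its largest rank over all $v$ and $\zeta$. This rank is attained on a dense open set.

**Rank formula.** *For every configuration (1) with $g=2$ or $3$,*
$$
\boxed{\ \rho=\min_S\big\{\,3,\ 3\chi_S(G_L),\ 3\chi_S(G_R)\,\big\}\ } \tag{6}
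$$
*where $S$ runs over the complex subtori of $X$ of positive dimension.*

The choice $S=X$ gives $3n$. Hence $\rho=3$ whenever $X$ has no proper complex subtorus. The rest of this section proves Eq. (6).

### 3.1 Wilson-line dependence

Each $M_a:V\to\hat V$ induces a finite covering $X\to\hat X$ with kernel $K({\cal L}_a)$. As $\zeta$ varies, the duals of the two zero-mode spaces in Eq. (5) form rank-three bundles $E_L$ and $E_R$ on $\hat X$.

We use two results of Mukai [12, Theorem 2.2 and Proposition 3.11]. First, the Fourier transform is an equivalence of derived categories. Second, the transform of a nondegenerate line bundle ${\cal L}$ pulls back under $M$ to $|\chi_X(M)|$ copies of ${\cal L}^{-1}$.

We apply the first result to $W={\rm Ext}^{i_H}({\cal L}_L,{\cal L}_R^{-1})$. The transforms of these two bundles are $E_L^*$ in degree $i_L$ and $E_R$ in degree $g-i_R=i_L+i_H$. An element of $W$ thus becomes a bundle map, given on fibers by the cup product. The two results now read as follows.

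**(a)** The map $v\mapsto Y_v$ is an isomorphism $W\cong H^0(\hat X,E_L\otimes E_R)$. This holds for any nonzero $q_L$ and $q_R$. In particular, $\rho\ge1$.

**(b)** For $a=L,R$, the pull-back of $E_a$ under $M_a$ is a sum of three copies of one line bundle with form $M_a$.

### 3.2 Upper bound

Fix $\zeta$ and a subtorus $S$, and consider $Y_v(\zeta+M_Rs)$ for $s\in S$. By (b), its three columns are sections of a single rank-three bundle ${\cal E}$ on $S$.

On a finite cover of $S$, the bundle ${\cal E}$ is a sum of line bundles with form $G_R>0$. Its higher cohomology therefore vanishes, and Riemann-Roch gives $\dim H^0({\cal E})=3\chi_S(G_R)$. At most this many columns can be independent. The same argument for the rows gives $\rho\le3\chi_S(G_L)$.

It remains to show that a rank $\rho\le2$ is always accounted for by some subtorus. We distinguish two cases, in analogy with the aligned and non-aligned generation-types of Ref. [9].

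### 3.3 Aligned fluxes

Suppose $K({\cal L}_L)\cap K({\cal L}_R)$ contains an element $x\neq0$, necessarily of order three. By (ii), all three bundles descend to $X'=X/\langle x\rangle$, where $|q_L|=|q_R|=1$. A nonzero Higgs mode on $X'$ gives a single coupling $y(\zeta')$, which is not identically zero by (a).

Pull this Higgs mode back to $X$. The three generations are the zero-modes on $X'$ with Wilson lines $\zeta'+k\eta$, $k=0,1,2$, where $\eta$ generates the kernel of $\hat X'\to\hat X$. The $Z_3$ selection rule gives
$$
Y_v\propto{\rm diag}\big(y(\zeta'),\,y(\zeta'+\eta),\,y(\zeta'+2\eta)\big).
$$
Thus $\rho=3$, and Eq. (6) follows from the upper bound.

### 3.4 Non-aligned fluxes

Now suppose $K({\cal L}_L)\cap K({\cal L}_R)=0$, and put $\Lambda_a=M_a\Gamma$. Since $K({\cal L}_a)$ is the character group of $\Lambda/\Lambda_a$, we have $\Lambda_L+\Lambda_R=\Lambda$. Define
$$
\Lambda_0=\Lambda_L\cap\Lambda_R,\qquad A=\hat V/\Lambda_0,\qquad K_L=\Lambda_R/\Lambda_0,\qquad K_R=\Lambda_L/\Lambda_0 .
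$$
The covering $A\to\hat X$ has group $K_L\oplus K_R$, and each factor is $Z_3\times Z_3$.

The map $M_R$ identifies $X$ with $A/K_L$ and takes $G_R$ to $G$. A subtorus $B\supset K_L$ therefore gives $S=B/K_L$ with $3\chi_S(G_R)=\chi_B(G)/3$. The same holds with $L\leftrightarrow R$. So it suffices to prove:

$(*)$ *If $\rho=r\in\{1,2\}$, some subtorus $B\subset A$ contains $K_L$ or $K_R$ and has $\chi_B(G)\le3r$.*

**Symmetry.** By (b), $E_L\otimes E_R$ pulls back to $\Theta\otimes U_L\otimes U_R$ on $A$. Here $\Theta$ is a line bundle with form $G$, and $U_a\cong\mathbb C^3$.

The group $K_L$ acts on $U_R$ by scalars. It maps isomorphically onto the covering group of $M_L$, so by (ii) it acts on $U_L$ with nondegenerate commutator. This action is the unique irreducible one, given by clock and shift matrices. The same holds with $L\leftrightarrow R$.

The total action on $\Theta\otimes U_L\otimes U_R$ is linear. Hence the commutator $\omega$ of $\Theta$ is nondegenerate on $K_L$ and on $K_R$, and trivial between them. We get an orthogonal decomposition
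$$
K(\Theta)=K_L\oplus K_R\oplus K_H ,
$$
which defines $K_H$.

By (a), $W$ is the $(K_L\oplus K_R)$-invariant part of $H^0(\Theta)\otimes U_L\otimes U_R$. Uniqueness of the irreducible representation then shows that the entries of $Y$ give an isomorphism
$$
U_L^*\otimes U_R^*\otimes W\cong H^0(A,\Theta). \tag{7}
$$
Thus $\chi_A(G)=9n$, and $K_H$ has order $n^2$ and acts projectively on $W$. For $x=x_L+x_R+x_H$, lifted to $\Theta$, we have
$$
Y_{T_H(x_H)v}(z+x)=T_L(x_L)\,Y_v(z)\,T_R(x_R)^T, \tag{8}
$$
where the $T_a$ are the three projective representations.

**Minors.** The matrix $\wedge^rY$ of $r\times r$ minors has generic rank one. On the smooth variety $A\times\mathbb P(W)$ it therefore factorizes as
$$
\wedge^rY=f\,\kappa_L\otimes\kappa_R . \tag{9}
$$
Here $f$ is a nonzero section of a line bundle, and $\kappa_a$ is a $\wedge^rU_a$-valued section whose components have no common divisor. The factors are unique up to constants.

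Each $\kappa_a$ is a section of some line bundle ${\cal N}_a$ on $A$, with form $N_a$, and is homogeneous of some degree $d_a$ in $v$. By (i),
$$
N_a\ge0,\qquad N_L+N_R\le rG,\qquad d_a\ge0,\qquad d_L+d_R\le r. \tag{10}
$$
For $n=1$ we have $K_H=0$, and we set $d_L=d_R=0$.

By Eq. (8) and uniqueness, every $x\in K(\Theta)$ preserves ${\cal N}_a$. It has a lift for which
$$
\kappa_a(z+x,T_H(x_H)v)=\wedge^rT_a(x_a)\,\kappa_a(z,v).
$$
Applying $x$ and $y$ in the two possible orders, we find that their commutator on ${\cal N}_a$ is
$$
\omega(x_a,y_a)^r\,\omega(x_H,y_H)^{d_a}. \tag{11}
$$

**Integrality.** Let $\varepsilon_a=G^{-1}N_a$, which is self-adjoint with respect to $G$. Let $\Lambda_0^\perp$ be the dual lattice of $\Lambda_0$ for ${\rm Im}\,G$, so that $K(\Theta)=\Lambda_0^\perp/\Lambda_0$.

Invariance of ${\cal N}_a$ means ${\rm Im}\,N_a(\Lambda_0^\perp,\Lambda_0)\subset\mathbb Z$. Hence $\varepsilon_a$ preserves both lattices, and it is an endomorphism of $A$. The commutator on ${\cal N}_a$ equals $\omega(\varepsilon_ax,y)$, so Eq. (11) gives
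$$
\varepsilon_ax=r\,x_a+d_a\,x_H\qquad(x\in K(\Theta)). \tag{12}
$$

The eigenvalues of $\varepsilon_a$ are algebraic integers, and their conjugates are again eigenvalues. By Eq. (10), all of them lie in $[0,r]\subset[0,2]$. We now use Kronecker's argument. For an eigenvalue $\mu\ne1$, the product of $\mu'-1$ over its conjugates $\mu'$ is a nonzero integer. Every factor has modulus at most one, so $\mu=0$ or $2$. All eigenvalues therefore belong to $\{0,1,2\}$.

**The subtori.** Put $u_a=\varepsilon_a$ if $r=1$, and $u_a=\varepsilon_a(\varepsilon_a-1)$ if $r=2$. Then $u_a$ is $r$ times the orthogonal projector onto the eigenspace $\varepsilon_a=r$.

Let $B_a=u_a(A)$. By Eq. (12), $u_a$ acts on $K_a$ as multiplication by $r$, so $K_a\subset B_a$. By Eq. (10), $\varepsilon_R$ vanishes on $B_L$. Hence $B_L$ and $B_R$ are orthogonal.

Suppose $d_a<r$. Then Eq. (12) gives $u_aK(\Theta)=K_a$, and we claim that
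$$
r\,K(\Theta|_{B_a})\subset K_a\subset K(\Theta|_{B_a}). \tag{13}
$$
The second inclusion is clear. For the first, let $b$ represent an element of $K(\Theta|_{B_a})$. The functional ${\rm Im}\,G(b,\cdot)$ is integral on the lattice of $B_a$. That lattice is primitive in $\Lambda_0$, so the functional extends to ${\rm Im}\,G(y,\cdot)$ for some $y\in\Lambda_0^\perp$. The orthogonal projection of $y$ is $b$. Thus $rb=u_ay$ lies in $K_a$.

For $r=1$, Eq. (13) says $K(\Theta|_{B_a})=K_a$. For $r=2$, it says that $K(\Theta|_{B_a})$ is the sum of $K_a$ and a group of two-torsion points. Comparing orders gives
$$
\chi_{B_a}(G)\le3\,r^{\dim B_a}\qquad\text{if }d_a<r. \tag{14}
$$

If $r=1$, one of $d_L,d_R$ vanishes, and $(*)$ follows.

If $r=2$, one of the two orthogonal subtori has complex dimension one, because $g\le3$. Say it is $B_R$. If $d_R<2$, Eq. (14) proves $(*)$. Otherwise $d_R=2$, so $d_L=0$ and $n\ge2$. Then Eq. (14) proves $(*)$ when $\dim B_L=1$.

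**The remaining case.** We are left with $r=2$, $d_L=0$, $n\ge2$, $\dim B_L=2$ and $\chi_{B_L}(G)\le12$. We show that $\chi_{B_L}(G)\le6$.

The direct image of $\Theta$ on the elliptic curve $A/B_L$ has rank at most $12$ and degree $9n\ge18$. Its pull-back to $B_R$ is a sum of copies of $\Theta|_{B_R}$, so it is semistable. A semistable bundle of slope greater than one on an elliptic curve is globally generated. Hence the restriction map
$$
H^0(A,\Theta)\to H^0(z+B_L,\Theta) \tag{15}
$$
is onto for every $z$.

Take a basis $v_1,\dots,v_n$ of $W$, and form the $3\times3n$ matrix $(Y_{v_1},\dots,Y_{v_n})$. Since $d_L=0$, the column space of $Y_v$ is generically independent of $v$. This matrix therefore has rank two. Its minors are $\kappa_L\otimes\kappa'$, where $\kappa'$ consists of sections of $\Theta^2\otimes{\cal N}_L^{-1}$.

The form $2G-N_L$ of that bundle vanishes on $B_L$. A flat line bundle with a nonzero section is trivial, so $\kappa'$ is constant on a generic coset $z+B_L$. On that coset all columns are constant linear combinations of two of them.

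By Eq. (7), the image of the map (15) then has dimension at most six. Since the map is onto, $\chi_{B_L}(G)\le6$. This proves $(*)$ and completes the proof of Eq. (6). ∎

## 4 Nonfactorizable fluxes on $T^4\times T^2$

### 4.1 Nonfactorizable flux Ansatz

In Ref. [5], $X$ is a product of two tori with imaginary complex structures $\tau_1$ and $\tau_2$. The fluxes are integer matrices ${\cal M}_a$ with ${\cal M}_a\,{\rm diag}(\tau_1,\tau_2)$ symmetric, and $q_a=\det{\cal M}_a$. A nonfactorizable flux requires $\tau_1/\tau_2=s/t$ with coprime positive integers $s,t$. Then
$$
{\cal M}=\begin{pmatrix}\alpha&s\beta\\ t\beta&\gamma\end{pmatrix},\qquad \det{\cal M}=\alpha\gamma-D\beta^2,\qquad D=st. \tag{16}
$$
We call $\tau_2$ *generic* if $\tau_2^2$ is irrational. The tori then have no complex multiplication, and the matrices (16) exhaust the integral $(1,1)$-classes.

### 4.2 Pati-Salam models

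We first solve Eq. (6) for $g=2$ on an arbitrary $T^4$. The intersection number of the two matter fluxes is $M_L\cdot M_R=q_H-q_L-q_R$. The polarized Cayley-Hamilton identity reads
$$
q_LM_RM_L^{-1}M_R=(M_L\cdot M_R)M_R-q_RM_L .
$$
For $\{a,b\}=\{L,R\}$ it gives
$$
3G_a={\rm sgn}(q_b)\,(q_HM_a+q_aM_H). \tag{17}
$$

Only a complex two-torus $C\subset X$ can lower the rank. Let $e_a=\chi_C(M_a)$ be the fluxes through it, so that $e_L+e_R+e_H=0$. We must find when the positive integer
$$
h=3\chi_C(G_a)={\rm sgn}(q_b)(q_He_a+q_ae_H)
$$
is at most two.

The form $e_RM_L-e_LM_R$ vanishes along $C$, so its determinant is not positive. This gives the constraint
$$
\Delta\equiv-\chi_X(e_RM_L-e_LM_R)={\rm sgn}(q_b)(3e_ae_H+he_b)\ge0. \tag{18}
$$

First let $q_b=-3$, so that $\Delta=h(e_a+e_H)-3e_ae_H$.

- In type 1, $h=3e_H-ne_a$ with $e_H\ge1$. Then $h\le2$ forces $e_a\ge1$.
- In type 2, $a=R$ and $h=ne_R-3e_H$ with $e_R\ge1$. Then $h\le2$ forces $e_H\ge0$.

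If $e_a$ and $e_H$ are both positive, $\Delta\ge0$ leaves $h=2$ and $(e_a,e_H)=(1,1),(1,2),(2,1)$. These give $n=1,4,\frac12$ in type 1 and $n=5,8,\frac52$ in type 2. The fractions are discarded. If $e_H=0$, the condition is $h=ne_R\le2$.

Next let $q_b=+3$, which is type 2 with $a=L$. Then $h=-ne_L-3e_H$ and $\Delta=3e_Le_H+he_R$. If $e_Le_H<0$, we have $e_R<|e_Le_H|$ and so $\Delta<0$. Otherwise $e_L,e_H\le0$. Then $h\le2$ forces $e_H=0$, and we recover $h=ne_R$.

We have proved the following. **A model of type 1 or 2 has $\rho<3$ if and only if $X$ contains a complex two-torus as in Table 1. In that case $\rho$ is the least $h$ that occurs.** In particular, type 1 always has full rank for $n\ne1,4$, and type 2 always has full rank for $n\neq1,2,5,8$.

| No. | type | $n$ | $(e_L,e_R,e_H)$ | $\Delta$ | $h$ | example ${\cal M}_L,\ {\cal M}_R$ |
|---|---|---|---|---|---|---|
| 1 | 1 | 1 | $(1,-2,1)$ | 1 | 2 | $\left(\begin{smallmatrix}1&1\\1&-2\end{smallmatrix}\right),\ \left(\begin{smallmatrix}-2&-1\\-1&1\end{smallmatrix}\right)$ |
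| 2 | 1 | 4 | $(1,-3,2)$ | 0 | 2 | ${\rm diag}(1,-3),\ {\rm diag}(-3,1)$ |
| 3 | 2 | 1 | $(-1,1,0)$ | 1 | 1 | $\left(\begin{smallmatrix}-1&1\\1&2\end{smallmatrix}\right),\ {\rm diag}(1,3)$ |
| 4 | 2 | 1 | $(-2,2,0)$ | 4 | 2 | see below |
| 5 | 2 | 2 | $(-1,1,0)$ | 2 | 2 | $\left(\begin{smallmatrix}-1&2\\1&1\end{smallmatrix}\right),\ {\rm diag}(1,3)$ |
| 6 | 2 | 5 | $(-2,1,1)$ | 1 | 2 | $\left(\begin{smallmatrix}-2&1\\1&1\end{smallmatrix}\right),\ {\rm diag}(1,3)$ |
| 7 | 2 | 8 | $(-3,1,2)$ | 0 | 2 | ${\rm diag}(-3,1),\ {\rm diag}(1,3)$ |

*Table 1: All rank-deficient cases on $T^4$, up to $L\leftrightarrow R$. In the examples, $C$ is the first torus.*

To realize No. 4, double the fluxes of No. 3 and divide by the shifts $(x,\psi x)$. Here $x$ runs over the two-torsion points of $T^2$, and $\psi$ permutes the three nonzero ones cyclically. The commutator of two distinct nonzero shifts is $(-1)^{\alpha+\beta+\gamma}$, in terms of the entries of No. 3. It is trivial, so the bundles descend.

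For the Ansatz (16) with generic $\tau_2$, the table simplifies. The lattice (16) has Gram determinant $2D$. Its elements $M_L$, $M_R$ and $[C]$ have Gram determinant $2\Delta$. Hence
$$
\Delta=Dk^2,\qquad k\in\mathbb Z. \tag{19}
$$
Moreover, $n=1$ is impossible for even $D$: three odd determinants would require three odd entries $\alpha$ with zero sum.

So for $D>2$ only the rows with $\Delta=0$ remain. In those rows $e_RM_L-e_LM_R$ is a multiple of $[C]$. Intersecting it with the flux that has $e_a=1$ fixes the multiple. We find $M_H=2M_L+8[C]$ in No. 2 and $M_H=2M_R-10[C]$ in No. 7. Both are even. Thus, for generic $\tau_2$,
$$
D>2\ \text{ and }\ {\cal M}_H\not\equiv0\ ({\rm mod}\ 2)\quad\Longrightarrow\quad\rho=3. \tag{20}
$$

### 4.3 One-pair Higgs models

Let $n=1$ in the Ansatz (16). Then $D$ is odd and ${\cal M}_H\not\equiv0\pmod2$. By Eq. (20), the rank is three whenever $\tau_1\ne\tau_2$ and $\tau_2$ is generic.

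Now let $\tau_1=\tau_2$, generic or not. Each primitive $w\in\mathbb Z^2$ spans a complex two-torus, through which the flux ${\cal M}$ is $w^T{\cal M}w$. By Eq. (17), $3G_R$ is represented by a positive integer matrix $P$ of determinant nine:
$$
P=3{\cal M}_H-{\cal M}_R\quad(\text{type 1}),\qquad P={\cal M}_R-3{\cal M}_H\quad(\text{type 2}).
$$

Gauss reduction shows that the minimum of $w^TPw$ is at most $\sqrt{12}$. It equals three only if $P$ is equivalent to ${\rm diag}(3,3)$. That is impossible, because $P\equiv\pm{\cal M}_R\not\equiv0\pmod3$. Hence $\rho\le2$. In type 1, Table 1 then gives $\rho=2$.

In type 2, ${\cal M}_R$ is equivalent to ${\rm diag}(1,3)$ or to $\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$. The second form has even intersection with every symmetric integer matrix, whereas $M_R\cdot M_H=-5$. So the first form applies, and $w^TPw\equiv0$ or $1\pmod3$. The minimum is therefore one.

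The ranks of all one-pair Higgs models are thus

| | $\tau_1=\tau_2$ | $\tau_1\ne\tau_2$, generic $\tau_2$ |
|---|---|---|
| type 1 | 2 | 3 |
| type 2 | 1 | 3 |

This corrects the statement on ranks in Sec. 4.3 of Ref. [5]. The eight models in its Table 3 have $\tau_1=\tau_2$ and rank two. Models No. 1–4 in its Table 4 have $\tau_1=\tau_2$ and rank one. Only No. 5–8 of that table, which have $D=21$, reach rank three.

### 4.4 Models with any number of Higgs pairs

For every $n\ge1$, a type 1 model is given by $\tau_1=3\tau_2$, $(m_L,m_R,m_H)=(0,1,-1)$ and
$$
{\cal M}_L=\begin{pmatrix}-1&0\\0&3\end{pmatrix},\qquad
{\cal M}_R=\begin{pmatrix}0&-3\\-1&-n-6\end{pmatrix},\qquad
{\cal M}_H=\begin{pmatrix}1&3\\1&n+3\end{pmatrix}.
$$
It satisfies Eq. (4) with inverse areas in the ratio $3:1:(n+6)$.

A type 2 model is given by $\tau_1=D\tau_2$ with $D=n(2n+5)$, $(m_L,m_R,m_H)=(0,-1,1)$ and
$$
{\cal M}_L=\begin{pmatrix}1&0\\0&-3\end{pmatrix},\qquad
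{\cal M}_R=\begin{pmatrix}n+1&D\\1&2n+3\end{pmatrix},\qquad
{\cal M}_H=-\begin{pmatrix}n+2&D\\1&2n\end{pmatrix}.
$$
It satisfies Eq. (4) with inverse areas in the ratio $3:1:(5n+6)$.

Both models have $n$ Higgs pairs, and both have full rank for generic $\tau_2$ by Eq. (20). Every Higgs number therefore occurs in both types. In particular, the gaps seen for type 1 in Ref. [5] are not imposed by supersymmetry or by the rank condition.

### 4.5 A five-block model

Eq. (6) applies separately to each Yukawa matrix of a model with more blocks. Take $\tau_1=3\tau_2$, areas in the ratio $4:6:1$, and the following fluxes.

| block | $U(3)_C$ | $U(1)_{C'}$ | $U(2)_L$ | $U(1)_{R'}$ | $U(1)_{R''}$ |
|---|---|---|---|---|---|
| ${\cal M}$ | $\left(\begin{smallmatrix}2&3\\1&3\end{smallmatrix}\right)$ | $\left(\begin{smallmatrix}2&-3\\-1&3\end{smallmatrix}\right)$ | $0$ | ${\rm diag}(2,-3)$ | ${\rm diag}(-2,3)$ |
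| $m$ | $-1$ | $-1$ | $0$ | $0$ | $0$ |

Every block satisfies Eq. (4). The quark and lepton doublets feel positive matrices of determinant $3$, with $m=-1$. The four right-handed sectors feel determinant $-3$, with $m=+1$. So there are three chiral generations without mirror partners. The remaining sectors have $m=0$ and are vector-like.

Each of the four Yukawa couplings is of type 2 with $L\leftrightarrow R$ and $n=6$. This value is absent from Table 1. All four matrices therefore have rank three for every $\tau_2$, at generic Higgs directions and generic Wilson lines on $T^4$. Supersymmetric five-block models with three generations and full rank thus exist, although none was found in Ref. [5].

## 5 Conclusions and discussions

We have derived the exact generic rank of the Yukawa matrices for all three-generation configurations (1) on $T^4$ and $T^6$. A generation is forced to be massless precisely when the torus contains a complex subtorus of volume $1/3$ or $2/3$, measured by $G_L$ or $G_R$. On $T^4$ this happens only in the seven cases of Table 1.

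The result changes the landscape of Ref. [5] in two directions. Its one-pair Higgs models with equal complex structures fail the rank condition. On the other hand, full-rank models exist with every number of Higgs pairs and with five-block fluxes.

Our statements concern tree-level couplings on unorbifolded tori. As in Ref. [5], we have not imposed tadpole cancellation, removed the vector-like fields or fitted the observed masses. The proof also relies on the number three, since a deficient rank $r\le2$ is what makes the eigenvalues of $\varepsilon_a$ integers. More generations, orbifold projections and non-Abelian fluxes would need further arguments.

## Appendix A: Yukawa matrices in two one-pair Higgs models

Here we check two cases without using Sec. 3. For ${\cal M}_H={\bf 1}$, the Higgs wavefunction is a product of two Jacobi theta functions. It vanishes on $Z=C_1\cup C_2$, where $C_j$ is parallel to the $j$-th torus. The two curves meet in one point.

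The Yukawa matrix is the map $H^1({\cal L}_L)\to H^1({\cal L}_R^{-1})$ induced by
$$
0\to{\cal L}_L\to{\cal L}_R^{-1}\to{\cal L}_R^{-1}|_Z\to0 .
$$
Since $H^0({\cal L}_R^{-1})=0$, its kernel is $H^0(Z,{\cal L}_R^{-1})$.

The model in Appendix B of Ref. [5] has ${\cal M}_R=\left(\begin{smallmatrix}1&-1\\-1&-2\end{smallmatrix}\right)$ in our convention. So ${\cal L}_R^{-1}$ has degree $-1$ on $C_1$ and degree $2$ on $C_2$. A section vanishes on $C_1$, and hence at the crossing point. This leaves a one-dimensional space of sections on $C_2$. The rank is two for every Wilson line.

For $\tau_1=3\tau_2$, take instead ${\cal M}_L=\left(\begin{smallmatrix}-1&3\\1&0\end{smallmatrix}\right)$ and ${\cal M}_R=\left(\begin{smallmatrix}0&-3\\-1&-1\end{smallmatrix}\right)$. The degrees are now $0$ and $1$. For a generic Wilson line there is no section on $C_1$, and the section on $C_2$ does not vanish at the crossing point. The rank is three. Both results agree with Sec. 4.3.

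## Appendix B: One-pair Higgs models on three identical tori

Let $g=3$ and $\tau_1=\tau_2=\tau_3$. Take symmetric integer $3\times3$ flux matrices with $n=1$. We show that $\rho\le2$.

The positive matrix $G_R=-{\cal M}_R{\cal M}_L^{-1}{\cal M}_H$ has determinant one. The matrix $3G_R$ is integral and has rank at most one modulo three, because this is true of $3{\cal M}_L^{-1}$.

The matrix $G_R$ itself is not integral. If it were, ${\cal M}_R{\cal M}_L^{-1}$ would be integral, since ${\cal M}_H$ is unimodular. Then ${\cal M}_H{\cal M}_L^{-1}$ would be integral too, but its determinant is $\pm1/3$.

A positive form of determinant one in at most three variables takes a value at most $2^{1/3}<4/3$ on some primitive integer vector $w$ [15]. For $G_R$ that value is $1/3$, $2/3$ or $1$.

If the value is $1$, the rank condition modulo three implies that $G_Rw$ is integral. Then $\mathbb Zw$ splits off orthogonally, and we repeat the argument on its complement. The value $1$ cannot occur three times, because $G_R$ is not integral. Some $w$ therefore has $3w^TG_Rw\le2$, and Eq. (6) gives $\rho\le2$.
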